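# A dimension-free Crisanti–Sommers formula for non-convex spherical vector spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit Crisanti–Sommers formula for spherical spin glasses with $N$ spins in $\mathbb R^D$, without any convexity assumption. The formula holds at finite size, with error $O((D/N)^{1/5})$ per degree of freedom and a dimension-free constant. It therefore identifies the free energy whenever $D=o(N)$, and we show that this range is optimal. The theorem allows any number of species and any rotation-invariant reference measure with bounded self-overlap. We also obtain a quantitative formula for the ground-state energy.

## 1. Introduction

### 1.1 Previous results

For scalar spherical spins, the Crisanti–Sommers formula was proved by Talagrand [T] and W.-K. Chen [Ch]. Bates and Sohn [BS] treated convex multi-species models. Ko [K] treated vector spins formed by coupled copies of even mixed $p$-spin models, which have a convex covariance. Zero-temperature formulas appear in [CS, JT] for scalar spins and in [AZ] for Ko's model.

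The best results for non-convex spherical models are the following.

* Chen and Mourrat [CM] identified the limit for a fixed number of species of scalar spins. Chen, Issa and Mourrat [CIM] showed that it equals the Crisanti–Sommers formula.
* H.-B. Chen [C, Theorem 1.1] identified the limit for vector spins of fixed dimension $D$. His formula has four nested optimizations: over the self-overlap, two matrix paths, and a matrix multiplier.

These are limit theorems in fixed dimension, without a rate. For Ising spins, Aronow and Lopatto [AL] proved a quantitative Parisi formula for the Sherrington–Kirkpatrick model. Their method was extended to non-convex models with independent spins of fixed dimension in [H, CHI, BM]. The last two papers give explicit bounds on the error in the associated Hamilton–Jacobi equation.

### 1.2 Setting

Let $s$ range over a finite set of species, and let $1\le D_s\le N_s$ be integers. Put
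$$
V=\bigoplus_s\mathbb R^{D_s\times N_s},\qquad \mathbb A=\bigoplus_s\mathbb R^{D_s\times D_s},\qquad n=\dim V,\qquad \rho=\frac{\dim\mathbb A}{n}\le1 .
$$
For one species, $\rho=D/N$. For scalar spins, $\rho$ is the number of species divided by the number of spins.

The space $V$ has its Euclidean product $x\cdot y$. Elements of $\mathbb A$ are block-diagonal matrices, acting on $V$ from the left. We write $\|A\|$ for the operator norm and $[0,I]=\{A\in\mathbb A:0\preceq A\preceq I\}$, and we set
$$
\tau(A)=\frac1n\sum_sN_s\operatorname{tr}A_s,\qquad \langle A,B\rangle=\tau(AB^{\mathsf T}),\qquad \|A\|_2^2=\langle A,A\rangle .
$$
Thus $\tau(I)=1$. Gradients on $\mathbb A$ refer to $\langle\cdot,\cdot\rangle$. The overlap is $R(x,y)=(x_sy_s^{\mathsf T}/N_s)_s\in\mathbb A$, so that $x\cdot Ay=n\langle A,R(x,y)\rangle$. Let
$$
\mathbb B=\{\sigma\in V:R(\sigma,\sigma)\preceq I\},\qquad \mathbb U=\{\sigma\in V:R(\sigma,\sigma)=I\}.
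$$
The group $O=\prod_sO(N_s)$ acts on $V$ from the right, transitively on $\mathbb U$. Let $\nu$ be the invariant probability measure on $\mathbb U$.

Let $H$ be the centered Gaussian field on $\mathbb B$ with covariance $n\xi(R(\sigma,\sigma'))$, where
$$
\xi=\sum_{d\ge1}\xi_d,\qquad \xi_d(A)=\operatorname{tr}(\Delta_dA^{\otimes d}),\qquad \Delta_d\succeq0. \tag{1.1}
$$
Fix an external field $h\in V$. Fix also a *path* $q$, meaning a right-continuous increasing map from $[0,1)$ to the positive semidefinite elements of $\mathbb A$. Our only assumption is that, for some $L\ge1$,
$$
R(h,h)+\sum_{d\ge1}d\,\nabla\xi_d(I)\preceq LI,\qquad q(u)\preceq LI\quad\text{for all }u. \tag{1.2}
$$
For one scalar species with $h=q=0$, this reads $\xi'(1)+\xi''(1)\le L$.

**Free energy.** Let $\zeta_j=j/k$. A *$k$-path* is a path that equals some $q_j$ on each interval $[\zeta_j,\zeta_{j+1})$, $0\le j<k$. Its increments are $a_0=q_0$ and $a_j=q_j-q_{j-1}$. Let $Y_j\in V$ be centered Gaussian vectors with covariance operators $a_j$, independent of each other and of $H$, and let $X_j=Y_0+\dots+Y_j$. For a nonzero finite measure $P$ on $\mathbb B$, put
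$$
\Phi_{k-1}=\log\int e^{H(\sigma)+(h+X_{k-1})\cdot\sigma-\frac12\sigma\cdot q_{k-1}\sigma}P(d\sigma),\qquad
\Phi_{j-1}=\frac1{\zeta_j}\log\mathbb E_{Y_j}e^{\zeta_j\Phi_j}, \tag{1.3}
$$
and $F(P,q)=n^{-1}\mathbb E\Phi_0$. Refining the mesh does not change $F$, and (2.8) below extends $F$ to all paths by $L^1$ continuity. This is the usual free energy enriched by a Ruelle cascade [P1, Theorem 2.9]. In particular,
$$
F(P,0)=\frac1n\mathbb E\log\int e^{H(\sigma)+h\cdot\sigma}P(d\sigma).
$$

**The functionals.** Consider a step path $p$ with jump times $0<u_1<\dots<u_r$ and successive values $0\preceq p_0\preceq\dots\preceq p_r$. For $\chi\succ0$ in $\mathbb A$, set $\lambda_r=\chi$, $\lambda_{i-1}=\lambda_i+u_i(p_i-p_{i-1})$, and
$$
\mathcal D(p,\chi)=\tau(\lambda_0^{-1}p_0)+\sum_{i=1}^r\frac1{u_i}\tau(\log\lambda_{i-1}-\log\lambda_i).
$$
A step path on $[0,1)$ is *admissible* if $p_r\prec I$. In that case, put
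$$
\mathcal S(p)=\tfrac12\mathcal D(p,I-p_r)+\tfrac12\tau(\log(I-p_r)).
$$
For $b\in[0,I]$ and $a=b^{1/2}$, let $\xi_b(A)=\xi(aAa)+\langle R(h,h),aAa\rangle$. Define
$$
\mathcal P(b)=\inf_{p\text{ admissible}}\Big\{\mathcal S(p)+\frac12\int_0^1\big[\xi_b(I)-\xi_b(p(u))-\langle q(u),ap(u)a\rangle\big]du\Big\}, \tag{1.4}
$$
$$
\mathcal G(b)=\frac12\inf_{p,\ \chi\succ0}\Big\{\mathcal D(p,\chi)+\langle\nabla\xi_b(I),\chi\rangle+\int_0^\infty\big[\xi_b(I)-\xi_b(p(u))\big]du\Big\}. \tag{1.5}
$$
In (1.5), $p$ ranges over step paths on $[0,\infty)$ with last value $I$.

### 1.3 Results

Throughout, $C$ and $c$ denote positive universal constants.

**Theorem 1.** Assume (1.2). For every nonzero finite $O$-invariant measure $P$ on $\mathbb B$,
$$
\Big|F(P,q)-\frac1n\log\int e^{n\mathcal P(R(\sigma,\sigma))}P(d\sigma)\Big|\le C\big(L^{4/5}\rho^{1/5}+L\rho^{1/2}\big).
$$
In particular, $|F(\nu,q)-\mathcal P(I)|\le CL\rho^{1/5}$.

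**Theorem 2.** Assume (1.2). For every nonempty compact set $T\subset[0,I]$,
$$
\Big|\frac1n\mathbb E\max_{R(\sigma,\sigma)\in T}\big(H(\sigma)+h\cdot\sigma\big)-\sup_{b\in T}\mathcal G(b)\Big|\le C\sqrt L\,\rho^{1/8}\log\frac3\rho .
$$

We now specialize to the model of [C]. There is one species, and $D$ is fixed. Under $P_N$, the rows of $\sigma$ are independent and uniform on the sphere of radius $\sqrt N$. The field $H_N$ has covariance $N\bar\xi(R)$, where $\bar\xi$ is an entire function of the form (1.1). For $\bar h\in\mathbb R^D$, put
$$
\mathsf F_N=-\frac1N\mathbb E\log\int e^{H_N(\sigma)+\bar h\cdot\sum_i\sigma_i}P_N(d\sigma).
$$
The enriched free energy $\bar F_N(t,q)$ of [C] is $-D\,F(P,2q)$, with $\xi=2t\bar\xi/D$, $h=\bar h\mathbf 1^{\mathsf T}$ and $P=e^{-Nt\bar\xi(R(\sigma,\sigma))}P_N$.

**Corollary 3.** For $t\ge0$ and every bounded path $q$,
$$
\begin{aligned}
\bar F_N(t,q)=\min_a\sup_{p}\Big\{&\int_0^1\Big[t\bar\xi(apa)+\operatorname{tr}(q\,apa)-\tfrac12\bar h^{\mathsf T}a(I-p)a\bar h\Big]du\\
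&-D\,\mathcal S(p)-\log\det a\Big\}+O(N^{-1/5}).
\end{aligned}
$$
Here $a\succ0$, the matrix $a^2$ has unit diagonal, and $p$ is admissible. The same formula holds for $\mathsf F_N$ with $t=\frac12$, $q=0$, and $-\frac12\bar\xi(a^2)$ added inside the braces. For integrable $q$, it holds with error $o(1)$.

The condition $\rho\to0$ cannot be relaxed.

**Proposition 4.** Take one species, $h=q=0$ and $\xi(A)=\|A\|_2^2$, so that $L=4$. Then $\mathcal G(I)=\sqrt2$ for every $D$. If $N\to\infty$ and $D/N\to\alpha\in(0,1]$, then
$$
\lim\frac1n\mathbb E\max_{\mathbb U}H\le\sqrt2-c\alpha^{2/3}.
$$
Moreover, for the covariance $\beta^2\xi$ with $\beta$ fixed and sufficiently large, $F(\nu,0)-\mathcal P(I)$ does not tend to zero.

Here is a non-convex application with growing $D$.

**Corollary 5.** Fix $m\ge2$. Let $Z\in\mathbb R^{N_1\times\dots\times N_m}$ have independent standard Gaussian entries, where each $N_s$ is comparable to $N=\sum_sN_s$. Let $M_D$ be the maximum of $\sum_{i\le D}Z\cdot(u_i^1\otimes\dots\otimes u_i^m)$ over orthonormal families $(u^s_i)_{i\le D}$ in $\mathbb R^{N_s}$. If $D=o(N)$, then $\mathbb EM_D=(1+o(1))\,D\,\mathbb EM_1$.

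### 1.4 What is new

Corollary 3 strengthens the main theorem of [C]: it removes two of the four optimizations and gives a polynomial rate. Theorem 1 contains the scalar multi-species formula of [CM, CIM], also with a rate.

The main extension is that both the spin dimension and the number of species may diverge, over the whole range $\rho\to0$. We also allow singular self-overlaps, general invariant reference measures, and covariances that are not entire. Theorem 2 extends [AZ] to non-convex models and to this same range. We do not claim that the exponents $1/5$ and $1/8$ are optimal. By Proposition 4, the second cannot exceed $2/3$.

The proof has three parts.

1. Section 3 proves a dimension-free overlap bound. It rests on the idea of [AL], developed in [H, CHI, BM], that the Gaussian data are log-concave given a sampled configuration and that symmetry removes the conditioning.
2. Section 4 solves the model without interaction and proves an exact matrix duality. Its counterpart for scalar species is in [CIM].
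3. Section 5 uses an interpolation driven by secant slopes of $\xi$, closed by Brouwer's theorem. Choosing an interpolation by an ODE is in the spirit of Barbier and Macris [BaM]. This step replaces the viscosity-solution and cavity arguments of [C].

## 2. Preliminaries

### 2.1 Overlaps and polar decomposition

Let $y\in\mathbb B$. Each $y_s$ has operator norm at most $\sqrt{N_s}$, so
$$
\|R(x,y)\|_2^2\le|x|^2/n. \tag{2.1}
$$
If $x$ is random and $\mathbb E[x\otimes x]\preceq\kappa\,\mathrm{Id}_V$, each entry of $R(x,y)_s$ has second moment at most $\kappa/N_s$. Hence
$$
\mathbb E\|R(x,y)\|_2^2\le\kappa\rho. \tag{2.2}
$$

Let $\gamma$ be the standard Gaussian measure on $V$. For $\omega\sim\gamma$, write $\omega=b^{1/2}\sigma$ with $b=R(\omega,\omega)$. By invariance, the *polar part* $\sigma$ has law $\nu$ and is independent of $b$. Moreover,
$$
\mathbb E|\omega-\sigma|^2\le n\,\mathbb E\|b-I\|_2^2=\sum_sD_s(D_s+1)\le2\rho n. \tag{2.3}
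$$

We also use that a subset of the unit ball of a normed space of dimension $d$ has an $\eta$-net of size at most $(3/\eta)^d$, for $0<\eta\le1$.

### 2.2 The covariance

**Lemma 6.** Suppose that $\sum_dd\,\nabla\xi_d(I)\preceq LI$ for some $L>0$.

1. If $0\preceq A\preceq B\preceq I$, then $0\preceq\nabla\xi_d(A)\preceq\nabla\xi_d(B)$. In particular, $\nabla\xi(B)\preceq LI$.
2. If $\|A\|,\|B\|\le1$, then $|\xi(B)-\xi(A)|\le L\|B-A\|$ and
$$|\xi(B)-\xi(A)-\langle\nabla\xi(A),B-A\rangle|\le\tfrac L2\|B-A\|_2^2.$$
3. For $\sigma,\sigma'\in\mathbb B$, we have $\mathbb E(H(\sigma)-H(\sigma'))^2\le L|\sigma-\sigma'|^2$.

*Proof.* Since $\xi_d(A^{\mathsf T})=\xi_d(A)$, the gradients in (1) are symmetric. For $E\succeq0$, the derivative $\langle\nabla\xi_d(A),E\rangle$ is a sum of terms $\operatorname{tr}(\Delta_d(A\otimes\dots\otimes E\otimes\dots\otimes A))$. Each is nonnegative and increasing in $A\succeq0$. This proves (1).

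The first bound in (2) follows from $\|B^{\otimes d}-A^{\otimes d}\|\le d\|B-A\|$ and $d\operatorname{tr}\Delta_d=\tau(\nabla\xi_d(I))$.

Write $E^{(i)}$ for $E\in\mathbb A$ acting on the $i$-th tensor factor. The second derivative of $\xi_d$ at $A$ in direction $E$ is $\sum_{i\ne j}\operatorname{tr}(\Delta_dE^{(i)}M_{ij}E^{(j)})$, where $\|M_{ij}\|\le1$. By Cauchy–Schwarz, each term is bounded in absolute value by
$$
\tfrac12\operatorname{tr}\big(\Delta_d(EE^{\mathsf T})^{(i)}\big)+\tfrac12\operatorname{tr}\big(\Delta_d(E^{\mathsf T}E)^{(j)}\big).
$$
Summing over $i\neq j$ gives $\frac{d-1}2\langle\nabla\xi_d(I),EE^{\mathsf T}+E^{\mathsf T}E\rangle$. The sum over $d$ is at most $L\|E\|_2^2$, which proves (2).

Let $x$ be the block-diagonal matrix with blocks $\sigma_s/\sqrt{N_s}$. We can realize
$$
H(\sigma)=\sqrt n\sum_dg^{(d)}\cdot\Delta_d^{1/2}x^{\otimes d},
$$
with independent standard Gaussian matrices $g^{(d)}$. Put $y=x-x'$. Telescoping gives $x^{\otimes d}-x'^{\otimes d}=\sum_{i\le d}T_i$ with $T_iT_i^{\mathsf T}\preceq(yy^{\mathsf T})^{(i)}$. The variance in (3) is therefore at most $n\sum_dd\langle\nabla\xi_d(I),yy^{\mathsf T}\rangle\le L|\sigma-\sigma'|^2$. ∎

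By (3) and Dudley's entropy bound, $H$ has a continuous version, and for $0<\eta\le1$,
$$
\mathbb E\sup_{\sigma,\sigma'\in\mathbb B,\ |\sigma-\sigma'|\le\eta\sqrt n}|H(\sigma)-H(\sigma')|\le Cn\sqrt L\,\eta\log(3/\eta). \tag{2.4}
$$

**Two reductions.** Both $\Phi_0$ and the maximum in Theorem 2 are 1-Lipschitz functions of the Hamiltonian in the supremum norm.

First, write $h=R(h,h)^{1/2}u$ with $u\in\mathbb U$. By invariance, we may replace $u$ by the polar part of an independent $\omega\sim\gamma$. By (2.3), replacing it next by $\omega$ changes the normalized expectations by at most $\sqrt{2L\rho}$. The resulting model has no deterministic field and has covariance function $\xi+\langle R(h,h),\cdot\rangle$. It has the same $L$, $\mathcal P$ and $\mathcal G$. **We therefore assume $h=0$ in the proofs of Theorems 1 and 2.**

Second, apply (2.4) with $\eta=1$ and $\sigma'=0$ to the tails of (1.1). This shows that $F$ is the limit of its polynomial truncations. The same holds for $\mathcal P$, uniformly in $b$. **In proving Theorem 1, we may thus assume that $\xi$ is a polynomial.** Then $H$ is linear in a finite-dimensional standard Gaussian vector $g$.

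Note also that $(\xi_b,aqa)$ satisfies (1.1) and (1.2) with the same $L$, since $a\nabla\xi_d(b)a\preceq a\nabla\xi_d(I)a$.

### 2.3 The tilted law

The following standard facts hold for any recursion of the form (1.3) with terminal value $\log\int e^{U(\sigma)}\mu(d\sigma)$. Here $U(\sigma)=\sum_{j<k}g_j\cdot f_j(\sigma)$, the $g_j$ are independent standard Gaussian vectors, and the $f_j$ are bounded. In (1.3), the vector $g_0$ generates both $H$ and $Y_0$.

Define a law $\mathbf P$ as follows. Sample $g_0$ from its Gaussian law. For $j\ge1$, sample $g_j$ from its Gaussian law tilted by $e^{\zeta_j(\Phi_j-\Phi_{j-1})}$. Finally, sample $\sigma$ from $e^{U-\Phi_{k-1}}\mu$. The density of $\mathbf P$ with respect to the product of the Gaussian laws and $\mu$ is
$$
\exp\Big(U(\sigma)-\frac1k\sum_{j=0}^{k-1}\Phi_j\Big). \tag{2.5}
$$
Let $\mathbf E_j$ and $\operatorname{Cov}_j$ denote conditional expectation and covariance under $\mathbf P$ given the $\sigma$-field $\mathcal F_j$ generated by $g_0,\dots,g_j$. Differentiating the recursion gives $\nabla_{g_i}\Phi_j=\mathbf E_jf_i(\sigma)$ for $i\le j$.

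Given $\mathcal F_j$, let $\sigma^j$ be a copy of $\sigma$ independent of everything else. Put $C_j(\sigma,\sigma')=\sum_{i\le j}f_i(\sigma)\cdot f_i(\sigma')$. If the $f_j$ are $C^1$ in a parameter, the derivative of $\mathbb E\Phi_0$ is $\mathbf E\sum_jg_j\cdot\dot f_j(\sigma)$. Gaussian integration by parts against (2.5) turns this into
$$
\frac12\mathbf E\Big[\dot C_{k-1}(\sigma,\sigma)-\frac1k\sum_{j=0}^{k-1}\dot C_j(\sigma,\sigma^j)\Big]. \tag{2.6}
$$
Interpolating between two independent models therefore gives
$$
|\mathbb E\Phi_0-\mathbb E\widetilde\Phi_0|\le\max_j\sup|C_j-\widetilde C_j|. \tag{2.7}
$$
When only $q$ varies, the correction term in (1.3) cancels the first term of (2.6). Since $\|R\|\le1$, we obtain
$$
|F(P,q)-F(P,q')|\le\frac12\int_0^1\tau(|q-q'|)\,du. \tag{2.8}
$$
The same bound holds for $\mathcal P(b)$, directly from (1.4).

Let $q^{(k)}$ be the $k$-path obtained by averaging $q$ on each mesh interval. On each interval, $\tau(|q-q^{(k)}|)$ is at most the oscillation of $\tau(q)$, by monotonicity. Thus
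$$
\int_0^1\tau(|q-q^{(k)}|)\,du\le L/k. \tag{2.9}
$$

## 3. Dimension-free overlap concentration

In Sections 3–5, we take $P=\nu$ and $k\ge2$. We replace $H$ by $\sqrt tH$ for $t\in[0,1]$, and write $F(t,q)$ for the free energy. For a $k$-path $q$, set
$$
m_j=\mathbf E_j\sigma,\qquad Q_j=R(m_j,m_j),\qquad R_j=R(\sigma,\sigma^j),\qquad \pi_j=\pi_j(t,q)=\mathbf ER_j=\mathbf EQ_j .
$$
The sequence $(m_j)$ is a martingale in the convex set $\mathbb B$. Hence $0\preceq\pi_0\preceq\dots\preceq\pi_{k-1}\preceq I$.

**Lemma 7.** If $a_j\succeq\alpha I\succ0$ for all $j$, then
$$
\frac1k\sum_{j=0}^{k-1}\mathbf E\|R_j-\pi_j\|_2^2\le\frac{16k^2\rho}\alpha+\frac{14}k .
$$

*Proof.* Put $\kappa=k^2/\alpha$. Regard $\Phi_j$ as a function of $(g,X_j)$. It is jointly convex by Hölder's inequality. Below, $\nabla$ refers to $X_j$, so $\nabla\Phi_j=m_j$.

*Step 1: conditional covariances.* Differentiating (1.3) twice gives
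$$
\nabla^2\Phi_{k-1}=\operatorname{Cov}_{k-1}(\sigma),\qquad \nabla^2\Phi_{j-1}=\mathbf E_{j-1}\nabla^2\Phi_j+\zeta_j\operatorname{Cov}_{j-1}(m_j). \tag{3.1}
$$
By backward induction, $\nabla^2\Phi_j\succeq\zeta_{j+1}\operatorname{Cov}_j(\sigma)$.

Given $\mathcal F_{j-1}$, the vector $Y_j$ has a density $e^{-w}$ with $\nabla^2w=a_j^{-1}-\zeta_j\nabla^2\Phi_j$. Integration by parts gives $\mathbf E_{j-1}\nabla^2w=\mathbf E_{j-1}[\nabla w\otimes\nabla w]\succeq0$. Since $\zeta_j\zeta_{j+1}\ge k^{-2}$, it follows that
$$
\mathbf E_{j-1}\big[(\sigma-m_j)\otimes(\sigma-m_j)\big]\preceq\kappa\,\mathrm{Id}_V,\qquad1\le j\le k-1. \tag{3.2}
$$

*Step 2: concentration of $\mathbf E_{j-1}Q_j$.* For $1\le j\le k-2$, let
$$
W_j=k\big(a_{j+1}^{-1}Y_{j+1}-a_j^{-1}Y_j\big).
$$
Use the coordinates $(g,X_0,\dots,X_{k-1},\sigma)$. By (2.5), the gradient in $X_j$ of the logarithm of the joint density, including its Gaussian factors, is $(W_j-m_j)/k$. This gradient has mean zero given all the other coordinates. Consequently,
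$$
\mathbf E_{j-1}R(W_j,\sigma)=\mathbf E_{j-1}R(m_j,\sigma)=\mathbf E_{j-1}Q_j. \tag{3.3}
$$

Given $\sigma$, the density (2.5) is log-concave in the Gaussian variables. By the Brascamp–Lieb inequality [BL], a log-concave tilt of a Gaussian law does not increase its covariance. Hence
$$
\operatorname{Cov}(W_j\mid\sigma)\preceq k^2(a_j^{-1}+a_{j+1}^{-1})\preceq2\kappa\,\mathrm{Id}_V.
$$
The law $\mathbf P$ is invariant under the simultaneous action of $O$ on $H$, the $Y_i$ and $\sigma$. This action preserves $R(W_j,\sigma)$ and is transitive on $\mathbb U$. Therefore $\mathbf E[R(W_j,\sigma)\mid\sigma]$ is constant, and it equals $\pi_j$ by (3.3). Apply (2.2) conditionally on $\sigma$, and then use (3.3) and Jensen's inequality:
$$
\mathbf E\|\mathbf E_{j-1}Q_j-\pi_j\|_2^2\le2\kappa\rho. \tag{3.4}
$$

*Step 3: conclusion.* Fix $0\le j\le k-3$, and put
$$
\delta_j=\tau(\pi_{j+1}-\pi_j)=\frac1n\mathbf E|m_{j+1}-m_j|^2,\qquad B=\mathbf E_jQ_{j+1}-Q_j .
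$$
We have the decomposition
$$
R_j-\pi_j=R(\sigma-m_j,\sigma^j)+R(m_j,\sigma^j-m_j)+(\mathbf E_jQ_{j+1}-\pi_{j+1})-(B-\mathbf EB).
$$
For $y=\sigma^j$ or $y=m_j$, martingale orthogonality gives
$$
\mathbf E\|R(\sigma-m_j,y)\|_2^2=\mathbf E\|R(\sigma-m_{j+1},y)\|_2^2+\mathbf E\|R(m_{j+1}-m_j,y)\|_2^2\le\kappa\rho+\delta_j .
$$
Here we used (3.2) and (2.2), conditionally on $\mathcal F_j$ and $y$, and then (2.1). Since $\sigma$ and $\sigma^j$ are exchangeable given $\mathcal F_j$, this bounds the first two terms of the decomposition.

The third term is bounded by (3.4). For the fourth, $0\preceq B\preceq I$ gives $\mathbf E\|B\|_2^2\le\mathbf E\tau(B)=\delta_j$. Altogether,
$$
\mathbf E\|R_j-\pi_j\|_2^2\le16\kappa\rho+12\delta_j.
$$
Finally, $\sum_j\delta_j\le1$, and each of the last two levels has variance at most $1$. ∎

## 4. The model without interaction

Let $q$ be a $k$-path with positive definite increments and $q_{k-1}\preceq KI$, where $K\ge1$. For $\ell\succ0$ in $\mathbb A$, put $\ell_0=\ell$, $\ell_j=\ell_{j-1}+\zeta_ja_j$, and
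$$
2G(\ell)=\tau(\ell_{k-1}-I-\log\ell_{k-1})+\tau(\ell_0^{-1}q_0)+\sum_{j=1}^{k-1}\frac1{\zeta_j}\tau(\log\ell_j-\log\ell_{j-1}).
$$
This is the usual Lagrange-multiplier functional; compare [T] and [C, Section 2].

Since $\zeta_j\le1$, we have $2G(\ell)\ge\tau(\ell-I-\log\ell)\ge0$. So $G$ is coercive, uniformly in $q$. Its first term is strictly convex and its second is convex. The remaining terms are convex because, for symmetric $E$, the quantity $\tau(A^{-1}EA^{-1}E)$ decreases as $A\succ0$ increases. Thus $G$ has a unique minimizer, which depends continuously on $q$. Set
$$
\varphi(q)=\min G-\tfrac12\tau(q_{k-1}).
$$

**Lemma 8.** For every admissible $k$-path $p$,
$$
\varphi(q)+\frac12\int_0^1\langle q,p\rangle\,du\le\mathcal S(p).
$$
Equality holds at an admissible $k$-path $p[q]$ that depends continuously on $q$ and satisfies $\tau((I-p[q]_{k-1})^{-1})\le6K$.

*Proof.* Let $\lambda_j$ be the matrices defining $\mathcal S(p)$, with $u_j=\zeta_j$. Explicitly,
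$$
\lambda_j=I-\zeta_jp_j-\frac1k\sum_{i\ge j}p_i.
$$
For $1\le j<k$, let $w_j=\zeta_j^{-1}-\zeta_{j+1}^{-1}>0$, so that $\sum_jw_j=k-1$. Collecting logarithms gives
$$
\begin{aligned}
2\mathcal S(p)&=\tau(\lambda_0^{-1}p_0)+k\tau(\log\lambda_0)-\sum_jw_j\tau(\log\lambda_j),\\
2G(\ell)&=\tau(\ell_{k-1})-1+\tau(\ell_0^{-1}q_0)-k\tau(\log\ell_0)+\sum_jw_j\tau(\log\ell_j).
\end{aligned}
$$
Put $z_j=p_{j-1}+\lambda_{j-1}/\zeta_j$ for $1\le j\le k$. Then $z_k=I$. For $j<k$, we also have $z_j=p_j+\lambda_j/\zeta_j$, and so $z_j-z_{j+1}=w_j\lambda_j$. Two summations by parts yield
$$
\begin{aligned}
\tau(q_{k-1})-\int_0^1\langle q,p\rangle\,du
&=\langle q_0,\lambda_0\rangle+\sum_{j=1}^{k-1}\langle\ell_j-\ell_{j-1},z_j\rangle\\
&=\langle q_0,\lambda_0\rangle+\tau(\ell_{k-1})-\langle\ell_0,p_0+k\lambda_0\rangle+\sum_jw_j\langle\ell_j,\lambda_j\rangle .
\end{aligned}
$$
Choose $\ell=\lambda_0^{-1}$, and write $M_j=\ell_j^{1/2}\lambda_j\ell_j^{1/2}$. The last three identities combine into
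$$
2\mathcal S(p)+\tau(q_{k-1})-\int_0^1\langle q,p\rangle\,du-2G(\lambda_0^{-1})=\sum_jw_j\,\tau(M_j-I-\log M_j)\ge0. \tag{4.1}
$$
This proves the inequality.

Now let $\ell$ be the minimizer. The equation $\nabla G(\ell)=0$ reads
$$
I=\ell_0^{-1}q_0\ell_0^{-1}+\sum_{j=1}^{k-1}\frac{\ell_{j-1}^{-1}-\ell_j^{-1}}{\zeta_j}+\ell_{k-1}^{-1}. \tag{4.2}
$$
Define $p[q]$ by $p_0=\ell_0^{-1}q_0\ell_0^{-1}$ and $p_j-p_{j-1}=(\ell_{j-1}^{-1}-\ell_j^{-1})/\zeta_j$. By (4.2), this path is admissible and has $\lambda_j=\ell_j^{-1}$ for every $j$. The right side of (4.1) then vanishes.

Finally, $\log x\le x/2$ and concavity of $\tau\circ\log$ give
$$
\tfrac12\tau(\ell_{k-1})-1\le2G(\ell)\le2G(I)\le2\tau(q_{k-1})\le2K.
$$
Hence $\tau(\ell_{k-1})\le6K$. ∎

**Lemma 9.** We have $|F(0,q)-\varphi(q)|\le8K\sqrt\rho$.

*Proof.* Write $Y=(Y_0,\dots,Y_{k-1})$ and $X=X_{k-1}$. Consider laws $\mathsf Q$ of $(Y,z)$, with $z\in V$, that have finite second moments and under which $Y_0$ has its original law. For a probability measure $\mu$ on $V$, set
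$$
J_\mu(\mathsf Q)=\mathbb E_{\mathsf Q}\Big[X\cdot z-\sum_{j=1}^{k-1}\frac1{\zeta_j}\mathrm{KL}\big(\mathsf Q(dY_j\mid Y_{<j})\,\big\|\,\mathcal N(0,a_j)\big)-\mathrm{KL}\big(\mathsf Q(dz\mid Y)\,\big\|\,\mu\big)\Big],
$$
where KL is relative entropy. The Gibbs variational principle, applied at each level, gives
$$
n\big(F(0,q)+\tfrac12\tau(q_{k-1})\big)=\max_{\mathsf Q}J_\nu(\mathsf Q). \tag{4.3}
$$
The maximum is attained at the tilted law, under which $z\sim\nu$ by invariance.

Let $\ell$ minimize $G$. Run the same recursion with terminal value
$$
\log\int\exp\Big(X\cdot\omega-\frac n2\big\langle\ell_{k-1}-I,\,R(\omega,\omega)-I\big\rangle\Big)\gamma(d\omega).
$$
Gaussian integration shows that $\Phi_j=\frac12X_j\cdot\ell_j^{-1}X_j+\text{const}$ and $\mathbb E\Phi_0=nG(\ell)$. Under the tilted law of this model, $\omega$ is a centered Gaussian vector.

By (3.1), the terms on the right of (4.2) are the covariances of $m_0$, of the increments $m_j-m_{j-1}$, and of $\omega-m_{k-1}$. Thus $\omega\sim\gamma$. The multiplier term has mean zero under every law with this marginal, so
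$$
n\min G=\max\{J_\gamma(\mathsf Q):z\sim\gamma\text{ under }\mathsf Q\}. \tag{4.4}
$$

Both maxima are nonnegative, as the product laws show. For either maximizer, put $x^2=\mathbb E_{\mathsf Q}|X|^2/n$. The relative entropy of $Y$ with respect to its original law is at most $\mathbb E_{\mathsf Q}[X\cdot z]\le nx$. The entropy inequality gives
$$
\frac{nx^2}{4K}\le nx+\log\mathbb Ee^{|X|^2/(4K)}\le nx+\frac n2\log2 .
$$
Therefore $x\le5K$.

Starting from the maximizer in (4.4), replace $z$ by its polar part. By data processing, the last entropy term does not increase when $\gamma$ is replaced by $\nu$.

Starting from the maximizer in (4.3), replace $z$ by $b^{1/2}z$, where $b$ is independent and distributed as $R(\omega,\omega)$ under $\gamma$. The new variable has law $\gamma$, and the last entropy term is unchanged when $\nu$ is replaced by $\gamma$.

In both cases, (2.3) shows that the energy term changes by at most $5Kn\sqrt{2\rho}\le 8Kn\sqrt\rho$. So (4.3) and (4.4) differ by at most this amount. ∎

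## 5. The secant interpolation

Let $\mathcal C(p)$ be the expression in braces in (1.4) at $b=I$.

**Proposition 10.** Let $q$ be a $k$-path satisfying (1.2), and put
$$
\varepsilon_k=5L/k+4k^4\rho+24L\sqrt\rho.
$$
Then $F(1,q)\le\mathcal C(p)+\varepsilon_k$ for every admissible $k$-path $p$. Moreover, some admissible $k$-path $p^*$ satisfies
$$
F(1,q)\ge\mathcal C(p^*)-\varepsilon_k,\qquad\tau\big((I-p^*_{k-1})^{-1}\big)\le18L .
$$

*Proof.* Let $\mathcal K$ be the compact convex set of $k$-paths with values in $[0,I]$. Put $\alpha=L/k^2$. For $p\in\mathcal K$, define $q^\theta$, $0\le\theta\le1$, by $q_j^0=q_j+(j+1)\alpha I$ and
$$
\frac{dq_j^\theta}{d\theta}=v_j:=\int_0^1\nabla\xi\big((1-y)p_j+y\,\pi_j(1-\theta,q^\theta)\big)\,dy. \tag{5.1}
$$

We first check that this ODE has a solution. By (2.5), $\pi_j$ is smooth in $(\sqrt t,a_0^{1/2},\dots,a_{k-1}^{1/2})$. On the open set of paths with positive definite increments, the vector field is thus continuous in all its arguments and locally Lipschitz in $q^\theta$, uniformly in $(\theta,p)$.

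Both $p$ and $\pi$ are increasing, so Lemma 6(1) gives $0\preceq v_0\preceq\dots\preceq v_{k-1}\preceq LI$. Hence all increments of $q^\theta$ remain at least $\alpha I$, and $q_{k-1}^\theta\preceq3LI$. The solution stays in a compact subset of the domain. It therefore exists on $[0,1]$, is unique, and depends continuously on $p$.

The velocity was chosen so that
$$
\langle v_j,\pi_j-p_j\rangle=\xi(\pi_j)-\xi(p_j).
$$
Set
$$
\Lambda(\theta)=F(1-\theta,q^\theta)+\frac12\int_0^1\langle q^\theta,p\rangle\,du.
$$
This function is continuous on $[0,1]$. For $\theta<1$, (2.6) gives
$$
\begin{aligned}
\Lambda'(\theta)&=-\frac12\xi(I)+\frac1{2k}\sum_j\big[\mathbf E\xi(R_j)-\langle v_j,\pi_j-p_j\rangle\big]\\
&=-\frac12\int_0^1[\xi(I)-\xi(p)]\,du+\frac1{2k}\sum_j\big[\mathbf E\xi(R_j)-\xi(\pi_j)\big].
\end{aligned}
$$
By Lemmas 6(2) and 7, the last term has absolute value at most $4k^4\rho+7L/(2k)$.

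Integrate in $\theta$. At $\theta=0$, replacing $q^0$ by $q$ changes $\Lambda$ by at most $L/k$, by (2.8). At $\theta=1$, use Lemma 9 with $K=3L$. For admissible $p$, we obtain
$$
\Big|F(1,q)-\mathcal C(p)+\Big[\mathcal S(p)-\varphi(q^1)-\frac12\int_0^1\langle q^1,p\rangle\,du\Big]\Big|\le\varepsilon_k .
$$
The bracket is nonnegative by Lemma 8, which proves the upper bound.

The map $p\mapsto p[q^1]$ is a continuous map from $\mathcal K$ to itself. By Brouwer's theorem, it has a fixed point $p^*$. By Lemma 8, $p^*$ is admissible, the bracket vanishes at $p^*$, and the stated trace bound holds. ∎

**Removing the mesh.** Let $q$ be any path satisfying (1.2), and let $\mathcal P_k$ be the infimum of $\mathcal C$ over admissible $k$-paths. Replacing $q$ by $q^{(k)}$ does not change $\mathcal P_k$. Proposition 10, (2.8) and (2.9) give
$$
|F(\nu,q)-\mathcal P_k|\le\varepsilon_k+L/k. \tag{5.2}
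$$

Now multiply every $N_s$ by the same integer. We call this *dilation*. It preserves $\mathbb A$, $\tau$, $L$ and $\mathcal C$, and it makes $\rho$ arbitrarily small. Applying (5.2) to two meshes and dilating, we get
$$
|\mathcal P_k-\mathcal P_{k'}|\le6L(1/k+1/k').
$$
Since $\mathcal C$ is continuous in the jump times, $\mathcal P_{k'}\to\mathcal P(I)$ as $k'\to\infty$. Thus $|\mathcal P_k-\mathcal P(I)|\le6L/k$. Choosing
$$
k=\lceil(L/\rho)^{1/5}\rceil+1 \tag{5.3}
$$
in (5.2) gives
$$
|F(\nu,q)-\mathcal P(I)|\le\varepsilon:=C\big(L^{4/5}\rho^{1/5}+L\rho^{1/2}\big). \tag{5.4}
$$

**Lemma 11.** The infimum defining $\mathcal P(I)$ can be restricted to paths whose last value satisfies $\tau((I-p_r)^{-1})\le18L$. Suppose also that $q=0$ and that $\xi$ is invariant under conjugation by a group $\Gamma$ of orthogonal elements of $\mathbb A$. Then one can further restrict to paths with $\Gamma$-invariant values.

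*Proof.* Proposition 10 gives $\mathcal C(p^*)\le\mathcal P_k+2\varepsilon_k$. Dilate, and then let $k\to\infty$. This proves the first claim.

For the second, left multiplication by $\Gamma$ preserves $\nu$ and the law of $H$. So $\pi(t,q')$ is invariant whenever $q'$ is. Hence (5.1) stays among invariant paths when $p$ is invariant. By uniqueness of the minimizer of $G$, the path $p[q^1]$ is invariant too. We can therefore apply Brouwer's theorem to the invariant part of $\mathcal K$.

Both claims extend from polynomials to general $\xi$ by uniform convergence. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Choose $k$ by (5.3). By (2.8) and (2.9), we may assume that $q$ is a $k$-path, at a cost of at most $L/k$.

Let $\mu$ be the image of $P$ under $\sigma\mapsto R(\sigma,\sigma)^{1/2}$. Averaging over $O$ shows that $P$ is the image of $\mu\otimes\nu$ under $(a,u)\mapsto au$.

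Partition $[0,I]$ into Borel cells $T_1,\dots,T_M$, each within operator distance $\rho$ of a point $c_i\in[0,I]$, with
$$
\log M\le\rho n\log(3/\rho).
$$
Discard the cells of zero $\mu$-measure. Let $P_i$ be the part of $P$ coming from $T_i$.

On $T_i\times\mathbb U$, replace $au$ by $c_iu$. By Lemma 6(2), each covariance $C_j$ changes by at most $4L\rho n$. The correction term in (1.3) changes by at most $L\rho n$. The resulting model on $\mathbb U$ has data $(\xi_{c_i^2},c_iqc_i)$, so (2.7) and (5.4) give
$$
\big|F(P_i,q)-n^{-1}\log\mu(T_i)-\mathcal P(c_i^2)\big|\le\varepsilon+5L\rho .
$$
From (1.4) and Lemma 6(2), we also have
$$
|\mathcal P(a^2)-\mathcal P(a'^2)|\le3L\|a-a'\|,\qquad a,a'\in[0,I]. \tag{6.1}
$$
Consequently,
$$
\Big|F(P_i,q)-\frac1n\log\int_{T_i}e^{n\mathcal P(a^2)}\mu(da)\Big|\le\varepsilon+8L\rho. \tag{6.2}
$$

It remains to add the cells, which we do as in [P2]. Let $\Phi_j^i$ be the recursion for $P_i$, built from the same Gaussian variables. We claim that
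$$
e^{\zeta_{j+1}\Phi_j}\le\sum_ie^{\zeta_{j+1}\Phi_j^i}.
$$
This is an equality at $j=k-1$. To pass from $j$ to $j-1$, raise both sides to the power $\zeta_j/\zeta_{j+1}\le1$, use subadditivity of this power, and integrate in $Y_j$. It follows that
$$
\max_i\Phi_0^i\le\Phi_0\le\max_i\Phi_0^i+k\log M.
$$
Each $\Phi_0^i$ is a $\sqrt{2Ln}$-Lipschitz function of the standard Gaussian vector $g_0$. Gaussian concentration gives
$$
0\le F(P,q)-\max_iF(P_i,q)\le k\rho\log(3/\rho)+2\sqrt{L\rho\log(3/\rho)}.
$$
The logarithm of the sum of the integrals in (6.2) differs from the largest of their logarithms by at most $\log M$. After normalization by $n$, all these errors are at most $C\varepsilon$. ∎

*Proof of Corollary 3.* Rescale $\sigma$ by $D^{-1/2}$, so that the reference measure is supported on $\mathbb B$. The rescaled data satisfy (1.2) with $L$ independent of $N$. Apply Theorem 1 and undo the scaling.

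Let $f(b)$ be the supremum in the corollary at $a=b^{1/2}$, without the term $-\log\det a$. The weight $e^{-Nt\bar\xi(b)}$ cancels the corresponding constant term of (1.4), and we obtain
$$
\bar F_N(t,q)=-\frac1N\log\int e^{-Nf(R(\sigma,\sigma))}P_N(d\sigma)+O(N^{-1/5}).
$$
This settles the case $D=1$.

For $D\ge2$ and $N>D$, the off-diagonal entries of $b=R(\sigma,\sigma)$ have the classical density $c_{N,D}(\det b)^{(N-D-1)/2}$, where $\log c_{N,D}=O(\log N)$; see [C, Lemma 6.1 and its proof]. By (6.1), $f$ is bounded and continuous, and it is locally Lipschitz where $b\succ0$. So $f-\frac12\log\det$ attains its minimum $f_*$ at a positive definite matrix.

The function $e^{-Nf(b)}(\det b)^{(N-D-1)/2}$ is at most $e^{-Nf_*+O(1)}$ everywhere. It is at least $e^{-Nf_*-O(1)}$ on a ball of radius $1/N$ about a minimizer. The integral is therefore $e^{-Nf_*+O(\log N)}$, which proves the formula.

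For $\mathsf F_N$, repeat the argument without the weight $e^{-Nt\bar\xi(b)}$. For integrable $q$, approximate by bounded paths and use (2.8). ∎

## 7. Proof of Theorem 2

Replacing $(\xi,u_i,\chi)$ by $(\theta^2\xi,u_i/\theta,\chi/\theta)$ multiplies the functional in (1.5) by $\theta$. We may therefore assume $L=1$. We first treat $T=\{I\}$.

Put $E_n=n^{-1}\mathbb E\max_{\mathbb U}H$. For $\beta\ge1$, let $F_\beta$, $\mathcal C_\beta$ and $\mathcal P_\beta$ denote $F(\nu,0)$, $\mathcal C$ and $\mathcal P(I)$ for the covariance $\beta^2\xi$ and $q=0$.

*Step 1: comparison with positive temperature.* By transitivity and the covering bound, every ball of radius $\sqrt n/\beta$ centered in $\mathbb U$ has $\nu$-measure at least $(3\beta)^{-n}$. Restrict the partition function to such a ball about a maximizer, and use (2.4). This gives
$$
0\le E_n-F_\beta/\beta\le C\log(3\beta)/\beta. \tag{7.1}
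$$
Under dilation, $F_\beta\to\mathcal P_\beta$. Since $\beta$ is arbitrary, (7.1) shows that $E_n$ converges under dilation to a number $E_\infty$, and that
$$
|E_\infty-\mathcal P_\beta/\beta|\le C\log(3\beta)/\beta. \tag{7.2}
$$
Combining (7.1), (7.2) and Theorem 1 with $L=\beta^2$, we get
$$
|E_n-E_\infty|\le C\big(\beta^{-1}\log(3\beta)+\beta^{3/5}\rho^{1/5}+\beta\rho^{1/2}\big).
$$
For $\beta=\rho^{-1/8}$, this is at most $C\rho^{1/8}\log(3/\rho)$.

*Step 2: $E_\infty\le\mathcal G(I)$.* Fix $(p,\chi)$ as in (1.5). For large $\beta$, put $e=(I-\chi/\beta)^{1/2}$. Let $p^\beta$ have jump times $u_i/\beta$ and values $ep_ie$.

This path is admissible, with last value $I-\chi/\beta$. Its matrices $\lambda_i^\beta$ satisfy $\beta\lambda_i^\beta\to\lambda_i$. Hence $2\mathcal S(p^\beta)/\beta\to\mathcal D(p,\chi)$, and
$$
\beta\int_0^1[\xi(I)-\xi(p^\beta)]\,du\longrightarrow\int_0^\infty[\xi(I)-\xi(p)]\,du+\langle\nabla\xi(I),\chi\rangle .
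$$
The claim follows from $\mathcal P_\beta\le\mathcal C_\beta(p^\beta)$ and (7.2).

*Step 3: $\mathcal G(I)\le E_\infty$.* Let $p$ be admissible with $\tau(\lambda_r^{-1})\le18\beta^2$, where $\lambda_r=I-p_r$. Define $\hat p$ with jump times $\beta u_1,\dots,\beta u_r,\beta$ and values $p_0,\dots,p_r,I$. Take $\chi=I/\beta$. Then $\hat\lambda_i=\beta\lambda_i+\chi$ for $i\le r$.

For $A\succeq B\succ0$, the quantity $\tau(\log(A+xI)-\log(B+xI))$ decreases in $x\ge0$. Therefore
$$
\begin{aligned}
\beta\,\mathcal D(\hat p,\chi)&\le\mathcal D(p,\lambda_r)+\tau(\log(I+\beta^2\lambda_r))\\
&=2\mathcal S(p)+\tau(\log(\lambda_r^{-1}+\beta^2I))\le2\mathcal S(p)+\log(19\beta^2),
\end{aligned}
$$
where the last step is Jensen's inequality. Also $\langle\nabla\xi(I),\chi\rangle\le1/\beta$. It follows that
$$
2\beta\,\mathcal G(I)\le2\mathcal C_\beta(p)+1+\log(19\beta^2).
$$
Take the infimum over $p$ using Lemma 11, divide by $2\beta$, and let $\beta\to\infty$. This proves the claim, and with it the case $T=\{I\}$.

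*Step 4: general $T$.* Applying the case just proved to $\xi_b$ gives the theorem for every singleton $\{b\}$. This yields the lower bound on the maximum.

For the upper bound, take a $\rho$-net of $\{b^{1/2}:b\in T\}$ in operator norm, with at most $(3/\rho)^{\rho n}$ points. By (2.4), restricting $\sigma=au$ to $a$ in this net costs at most $C\rho\log(3/\rho)$ after normalization. By Gaussian concentration, exchanging the expectation with the maximum over the net costs at most $\sqrt{2\rho\log(3/\rho)}$. Both errors are within the stated bound. ∎

## 8. Sharpness and the tensor application

*Proof of Proposition 4.* Let $Z$ be an $N\times N$ standard Gaussian matrix, and put $H(\sigma)=N^{-1/2}\operatorname{tr}(\sigma Z\sigma^{\mathsf T})$. Its covariance is $n\|R\|_2^2$. This has the form (1.1) with $\Delta_2=ww^{\mathsf T}/D$, where $w=\sum_ie_i\otimes e_i$. Since $\nabla\xi(I)=2I$, we can take $L=4$.

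By Ky Fan's principle, $n^{-1}\max_{\mathbb U}H$ is the average of the $D$ largest eigenvalues of $(Z+Z^{\mathsf T})/(2\sqrt N)$. For fixed $D$, its expectation tends to $\sqrt2$. Theorem 2 then gives $\mathcal G(I)=\sqrt2$.

If $D/N\to\alpha$, the expectation tends to the mean of the top $\alpha$-fraction of the semicircle law on $[-\sqrt2,\sqrt2]$. That law gives mass at most $Cx^{3/2}$ to $[\sqrt2-x,\sqrt2]$. The mean is therefore at most $\sqrt2-c\alpha^{2/3}$.

Finally, $F_\beta\le\beta E_n$, while (7.2) gives $\mathcal P_\beta\ge\beta\sqrt2-C\log(3\beta)$ uniformly in $D$. These bounds are separated for large fixed $\beta$. ∎

*Proof of Corollary 5.* Take $m$ species with $D_s=D$, so that $n=DN$ and $\rho=mD/N$. Let $\sigma_s$ have rows $\sqrt{N_s}\,u_i^s$, and let $H$ be $\sqrt N$ times the sum defining $M_D$. Then
$$
\xi(A)=\frac1D\sum_{i,j\le D}\prod_{s=1}^m(A_s)_{ij}.
$$
This has the form (1.1) with $\Delta_m$ of rank one. Since $\nabla\xi(I)_s=(N/N_s)I$, assumption (1.2) holds with the bounded constant $L=mN/\min_sN_s$. Theorem 2 gives
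$$
\mathbb EM_D/(D\sqrt N)=\mathcal G(I)+o(1).
$$

The function $\xi$ is invariant under simultaneous permutations of the row indices. It is also invariant under changing the sign of row $i$ in any two species. A matrix fixed by all these conjugations has scalar blocks. On paths with scalar blocks, $\mathcal C_\beta$ does not depend on $D$.

By Lemma 11 and Section 7, $\mathcal G(I)=\lim_{\beta\to\infty}\mathcal P_\beta/\beta$ is therefore independent of $D$. Comparing with $D=1$ and using $\mathbb EM_1\ge c\sqrt{N_1}$ completes the proof. ∎
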